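\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The automorphism groups of the Poulsen simplex and the Gurarij space are simple modulo scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\maketitle
\begin{abstract}
We prove that the affine homeomorphism group of the Poulsen simplex is simple, as is the linear isometry group of the Gurarij space modulo $\pm1$. Every non-scalar element is a product of three conjugates of any other, and three is optimal.
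\end{abstract}

\section{Introduction}

The Poulsen simplex $\PP$ is the only metrisable Choquet simplex, other than a point, whose extreme points are dense \cite{LOS}. Its linear counterpart is the Gurarij space $\GG$, the only separable real Banach space which contains all finite-dimensional normed spaces and is approximately homogeneous for them \cite{Lus,KS}. They play the role that the Urysohn space plays among metric spaces. Tent and Ziegler \cite{TZ1,TZ2} proved simplicity for the isometry group of the bounded Urysohn space, and their method has since been adapted to many countable structures, see for instance \cite{CKT,EHKLZ,BSWY}. These arguments use exact homogeneity, which is not available here. The group $\Aut(\PP)$ of affine homeomorphisms and the group $\Isom(\GG)$ of linear isometries are known to be extremely amenable \cite{BLLM}, and $\Isom(\GG)$ is a universal Polish group \cite{BY} without a comeagre conjugacy class \cite{DM}. To our knowledge it has been open whether they have normal subgroups other than the obvious ones. We show that they do not:

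\begin{theorem}\label{t:main}
Let $G$ be $\Aut(\PP)$ or $\Isom(\GG)$, and let $S$ be $\{1\}$ or $\{\pm1\}$ respectively. If $f,g\in G\setminus S$, then $f$ is a product of three conjugates of $g$. In particular $\Aut(\PP)$ and $\Isom(\GG)/\{\pm1\}$ are simple as abstract groups.
\end{theorem}

Two conjugates are enough for most $g$, but not for all (Corollary~\ref{c:two} and Proposition~\ref{p:sharp}). The bound three is the one obtained by Truss \cite{Tr} for the random graph. For the bounded Urysohn space there is no uniform bound \cite{TZ2}.

We treat the two groups together. In the \emph{Gurarij case} we put $X=\GG$, a \emph{space} is a real Banach space, and a \emph{morphism} is a linear contraction. In the \emph{Poulsen case} $X$ consists of the continuous affine real functions on $\PP$, a \emph{space} is a closed subspace of some $\ell_\infty(\Omega)$ containing the constant $1$, and a \emph{morphism} is a linear contraction preserving $1$. An \emph{embedding} is an isometric morphism. An \emph{$\eta$-embedding} is a morphism $T$ with $\|Ty\|\geq(1-\eta)\|y\|$ for all $y$. In both cases $G$ is the automorphism group of $X$ and $S$ is its subgroup of scalars.

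Let $H$ be a group with $S$ as a central subgroup. An \emph{$H$-space} is a space on which $H$ acts by automorphisms, each $s\in S$ acting as multiplication by $s$. A \emph{representation} of $H$ is a homomorphism $H\to G$ which is the identity on $S$.

The key idea, which we take from \cite{TZ1,TZ2}, is to work with automorphisms that put a new tuple and its image in independent position, and then to satisfy an equation step by step, conjugating each factor by an element that fixes the data already treated. The following is our version of their notion. It asks that every relative position which occurs in some extension be approximately realised in $X$.

\begin{definition}\label{d:max}
A group $S\leq H\leq G$ \emph{moves almost maximally} if the following holds. Let $J\colon X\to Y$ be an equivariant embedding into an $H$-space and $E\subset Y$ a finite-dimensional space. Let $A\subset J\inv(E)$ be finite, let $C$ be a finite set of pairs $(h,y)\in H\times E$ with $hy\in E$, and let $\eta>0$. Then there is an $\eta$-embedding $T\colon E\to X$ such that
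\[\|TJa-a\|\leq\eta\quad(a\in A),\qquad \|T(hy)-hTy\|\leq\eta\quad((h,y)\in C).\]
\end{definition}

Since all steps are approximate, old errors have to be corrected while new data are added. We organise this by means of a group in which the desired equation holds.

\begin{definition}
Let $\Gamma$ be a countable group with central subgroup $S$, generated by subgroups $H_1,\ldots,H_n$ containing $S$. Let $\Delta(\Gamma)$ be the graph on the disjoint union of $\Gamma/S,\Gamma/H_1,\ldots,\Gamma/H_n$ in which $\gamma S$ is joined to each $\gamma H_i$. We call $(\Gamma,H_1,\ldots,H_n)$ \emph{admissible} if the $H_i$ are amenable and $\Delta(\Gamma)$ has finite asymptotic dimension and is \emph{fine}: between any two vertices there are only finitely many simple paths of each length.
\end{definition}

Most of Section 2 is devoted to an extension result:

\begin{proposition}\label{p:ext}
Let $(\Gamma,H_1,\ldots,H_n)$ be admissible and let $\rho_i$ be a faithful representation of $H_i$ for each $i$. Then $\Gamma$ has a representation whose restriction to each $H_i$ is conjugate in $G$ to $\rho_i$.
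\end{proposition}

Suitable groups come from tilings of the plane.

\begin{lemma}\label{l:polygon}
Let $g_1,\ldots,g_n\in G\setminus S$ have orders $o_1\leq\ldots\leq o_n\leq\infty$ modulo $S$. Assume that $n\geq4$, or that $n=3$, $\sum1/o_i\leq1$ and $(o_1,o_2,o_3)\neq(2,2,\infty)$. Then for any ordering of the $g_i$ there are an admissible $(\Gamma,H_1,\ldots,H_n)$, elements $t_i\in H_i$ with $t_1\cdots t_n=1$, and faithful representations $\rho_i$ of $H_i$ with $\rho_i(t_i)=g_i$.
\end{lemma}
\begin{proof}
Renumber according to the given ordering. Let $F$ be free on $t_1,\ldots,t_n$, and let $M$ be the normal closure of the relators $t_1\cdots t_n$ and $t_i^{o_i}$ ($o_i<\infty$). By our assumptions $\bar\Gamma=F/M$ is the orientation preserving subgroup of the reflection group of a Euclidean or hyperbolic polygon with angles $\pi/o_i$, and $t_i$ has order $o_i$ in $\bar\Gamma$.

The abelian group $M/[F,M]$ is generated by the relators, and we claim that it is free on them. If some $o_i$ is infinite, they are already independent in $F/[F,F]$. Otherwise $\bar\Gamma$ acts properly on the plane with quotient a sphere, so $H_2(\bar\Gamma,\Z)$ has rank $1$, while $\bar\Gamma^{\rm ab}$ is finite. Hopf's exact sequence
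\[0\to H_2(\bar\Gamma,\Z)\to M/[F,M]\to\Z^n\to\bar\Gamma^{\rm ab}\to0\]
shows that $M/[F,M]$ has rank $n+1$, which proves the claim.

So there is a homomorphism $s\colon M/[F,M]\to S$ with $s(t_1\cdots t_n)=1$ and $s(t_i^{o_i})=g_i^{o_i}$. Let $\Gamma$ be the quotient of $S\times F/[F,M]$ in which each $m\in M/[F,M]$ is identified with $s(m)$. It is a central extension of $\bar\Gamma$ by $S$ in which $t_1\cdots t_n=1$, and $t_i\mapsto g_i$ defines a faithful representation of the abelian group $H_i=\langle S,t_i\rangle$.

The graph $\Delta(\Gamma)$ depends only on $\bar\Gamma$ and its subgroups $\langle t_i\rangle$. If all $o_i$ are finite, it is locally finite and quasi-isometric to the Euclidean or hyperbolic plane, and we are done. Otherwise $\bar\Gamma$ is a non-uniform Fuchsian lattice, hence hyperbolic relative to the infinite $\langle t_i\rangle$. Take a finite generating set containing the finite $\langle t_i\rangle$. The corresponding coned-off Cayley graph is fine \cite{Bo,Hr} and has finite asymptotic dimension \cite[Section 5]{Os}. Both properties pass to $\Delta(\Gamma)$: the two graphs are quasi-isometric, and deleting the vertices $\gamma H_i$ with $o_i<\infty$ turns simple paths of $\Delta(\Gamma)$ into simple paths of the coned-off graph in a finite-to-one way.
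\end{proof}

For $g_i$ as in the lemma, Proposition~\ref{p:ext} gives conjugates of $g_1,\ldots,g_n$ with product $1$. Theorem~\ref{t:main} is the case of the four elements $g,g,g,f\inv$.

\section{Proof of the main result}

For a space $Y$ let $K(Y)$ be the convex set of morphisms $Y\to\R$ with the weak$^*$ topology, so that $\|y\|=\max\{|\psi(y)|\colon\psi\in K(Y)\}$. We put $K=K(X)$. The group $G$ acts on $X^*$ by $g\phi=\phi\circ g\inv$, and on $X^{**}$ by double adjoints. We use four known facts. For the first two see \cite{LOS} and \cite[Theorems 1.1 and 1.2]{Lup}, for the third \cite{La}, and for the last, a form of local reflexivity, \cite{De}.

\begin{itemize}
\item[(F1)] Up to isomorphism, $X$ is the only separable space of dimension $>1$ such that $X^*$ is an $L_1$-space and the extreme points of $K$ are dense in $K$.
\item[(F2)] Every finite-dimensional space $E$ embeds into $X$. For embeddings $\alpha,\beta\colon E\to X$ and $\eps>0$ there is $v\in G$ with $\|v\alpha-\beta\|<\eps$.
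\item[(F3)] Since $X^*$ is an $L_1$-space, every contraction from a subspace of a Banach space $Y$ into $X^{**}$ extends to a contraction $Y\to X^{**}$.
\item[(F4)] If $E$ is finite-dimensional, every contraction $E\to X^{**}$ is a pointwise weak$^*$ limit of contractions $E\to X$.
\end{itemize}

Fact (F2) has the following well-known stable form (cf.\ \cite{KS,Lup}). If $E$ is finite-dimensional, $\eta>0$ and $T,T'\colon E\to X$ are $\eta$-embeddings, then
\begin{equation}\label{e:hom}
\|vT-T'\|\leq5\eta\quad\text{for some }v\in G.
\end{equation}
Indeed, for $\psi\in K(E)$ and $\|y\|\leq1$ we have $\max_{\phi\in K(TE)}\phi(Ty)\geq\psi(y)-2\eta$ (in the Poulsen case consider $y+1$). By the Hahn--Banach theorem the set $W$ of all $(\phi,\psi)\in K(TE)\times K(E)$ with $\|\phi T-\psi\|\leq2\eta$ therefore projects onto both factors. Evaluation gives embeddings $\alpha\colon TE\to\ell_\infty(W)$ and $\beta\colon E\to\ell_\infty(W)$ with $\|\alpha T-\beta\|\leq2\eta$. By (F2) we can embed the span of their images into $X$ so that $\alpha$ is within $\eta/4$ of the inclusion. Thus $T$, and likewise $T'$, is within $9\eta/4$ of an embedding, and (F2) yields \eqref{e:hom}.

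An extreme point $\omega$ of $K$ is extreme in the unit ball of the $L_1$-space $X^*$, so it is supported on an atom. Let $e_\omega\in X^{**}$ be the coefficient functional of this atom, normalised by $e_\omega(\omega)=1$. It is characterised by $\|\phi\|=|e_\omega(\phi)|+\|\phi-e_\omega(\phi)\omega\|$ for all $\phi\in X^*$, whence $ge_\omega=e_{g\omega}$ for $g\in G$. Let $\omega$ range over finitely many pairwise non-proportional extreme points, and let $z\in X^{**}$ and $c_\omega\in\R$. Then $z+\sum c_\omega e_\omega$ takes the value $z(\omega)+c_\omega$ at $\omega$, and
\begin{equation}\label{e:atoms}
\Big\|z+\sum c_\omega e_\omega\Big\|\leq\max\Big(\|z\|,\ \max_\omega|z(\omega)+c_\omega|\Big).
\end{equation}

\begin{lemma}\label{l:free}
Let $H\leq G$ be countable. The tuples $(\omega_1,\ldots,\omega_m)$ of extreme points of $K$ for which the map $(h,j)\mapsto h\omega_j$ is injective are dense in $K^m$.
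\end{lemma}
\begin{proof}
The extreme points form a dense $G_\delta$ in the compact metrisable set $K$. For $(h,j)\neq(1,l)$ the linear equation $h\omega_j=\omega_l$ defines a proper closed subset of $K^m$. This subset has no interior, since on the segment from a solution to a non-solution only the first point is a solution. Now apply Baire's theorem.
\end{proof}

\begin{lemma}\label{l:max}
Every countable amenable group $S\leq H\leq G$ moves almost maximally.
\end{lemma}
\begin{proof}
Let $Y,E,A,C$ and $\eta\leq1$ be as in Definition~\ref{d:max}. We identify $X$ with $JX$, and in the Poulsen case we assume $1\in A$. Choose $\psi_1,\ldots,\psi_m\in K(Y)$ with $\max_j|\psi_j(y)|\geq(1-\eta/2)\|y\|$ for $y\in E$, and then a small $\tau>0$. We first solve the problem in $X^{**}$.

By (F3) there are contractions $P\colon Y\to X^{**}$ which are the identity on $X$. They form a convex set, compact for pointwise weak$^*$ convergence, on which $H$ acts by $P\mapsto hPh\inv$. As $H$ is amenable, we may choose $P$ equivariant.

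Let $Q$ be the set of first coordinates of elements of $C$. Let $|h|$ be the word length of $hS$ with respect to $Q\cup Q\inv$, taken to be $\infty$ if $h\notin\langle Q,S\rangle$, and put $\lambda(h)=\max(0,1-\tau|h|)$. This function has finite support, $\lambda(1)=1$, and $|\lambda(qh)-\lambda(h)|\leq\tau$ for $q\in Q$. Choose $\omega_1,\ldots,\omega_m$ as in Lemma~\ref{l:free} such that
\[|\psi_j(h\inv a)-\omega_j(h\inv a)|\leq\tau\quad\text{whenever $a\in A$ and $\lambda(h)>0$.}\]
Put $d_j(y)=\psi_j(y)-(Py)(\omega_j)$, so that $\|d_j\|\leq2$, and define
\[T_0y=Py+\sum_{j=1}^m\ \sum_{hS\in H/S}\lambda(h)\,d_j(h\inv y)\,e_{h\omega_j}.\]
The terms do not depend on the coset representatives, and the points $h\omega_j$ occurring in the sum are pairwise non-proportional. By equivariance of $P$,
\[(T_0y)(h\omega_j)=(1-\lambda(h))\,(Py)(h\omega_j)+\lambda(h)\,\psi_j(h\inv y).\]
So $(T_0y)(\omega_j)=\psi_j(y)$, and $T_0$ is a contraction by \eqref{e:atoms}. Also by \eqref{e:atoms}, $\|T_0a-a\|\leq\tau$ for $a\in A$, and for $q\in Q$ the vector
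\[T_0(qy)-qT_0y=\sum_{j,\,hS}\big(\lambda(qh)-\lambda(h)\big)\,d_j(h\inv y)\,e_{qh\omega_j}\]
has norm at most $2\tau\|y\|$.

To return to $X$, associate with a linear map $T\colon E\to X^{**}$ the tuple $\Phi(T)$ consisting of the vectors $Ta-a$ for $a\in A$, the vectors $T(qy)-qTy$ for $(q,y)\in C$, and the functionals $y\mapsto(Ty)(\omega_j)-\psi_j(y)$ on $E$. The map $\Phi$ is affine and weak$^*$ continuous. It takes values in $V^{**}$, where $V$ is a finite $\ell_\infty$-sum of copies of $X$ and $E^*$, and it maps the contractions $E\to X$ onto a convex subset of $V$. By (F4) the weak$^*$ closure of this subset contains $\Phi(T_0)$. We have $\|\Phi(T_0)\|<b\tau$ for a constant $b$ depending only on $C$. Hence no functional separates the subset from the open ball of radius $b\tau$ in $V$, and there is a contraction $T\colon E\to X$ with $\|\Phi(T)\|<b\tau$. In particular $\|Ty\|\geq(1-\eta/2-b\tau)\|y\|$. For small $\tau$ this finishes the Gurarij case.

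In the Poulsen case we know only that $\|T1-1\|<b\tau$. Let $\theta$ be the average of the $\psi_j$, so that $\theta(y)\geq\|y\|/(2m)$ for $y\geq0$ in $E$. The map $T'y=Ty+\theta(y)(1-T1)$ preserves $1$ and has norm at most $1+b\tau$. Applying it to $\|y\|1-y$ shows that $T'y\geq-b\tau\|y\|$ for $y\geq0$. Therefore
\[T''y=\frac{T'y+2mb\tau\,\theta(y)1}{1+2mb\tau}\]
is positive and preserves $1$, so it is a morphism. Since $\|T''-T\|\to0$ as $\tau\to0$, the map $T''$ is as required for small $\tau$.
\end{proof}

Now fix an admissible $(\Gamma,H_1,\ldots,H_n)$. Let $\Lambda$ be the free product of the $H_i$ amalgamated over $S$, and let $N$ be the kernel of $\Lambda\to\Gamma$. A \emph{system} is a representation $\sigma$ of $\Lambda$ which is faithful on each $H_i$. For $v=(v_1,\ldots,v_n)\in G^n$ let $\sigma_v$ be the system with $\sigma_v(h)=v_i\sigma(h)v_i\inv$ for $h\in H_i$. Given $R\subset N$ and a subset $A$ of the unit ball of $X$, we say that $\sigma$ is \emph{$(R,\eps)$-good on $A$} if
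\[\|\sigma(\nu)a-a\|\leq\eps\quad\text{for all }\nu\in R,\ a\in A.\]
It is essential that the set $R_\eps$ in the next lemma depends neither on $\sigma$ nor on $A$.

\begin{lemma}\label{l:glue}
For every $\eps>0$ there is a finite set $R_\eps\subset N$ with the following property. If a system $\sigma$ is $(R_\eps,\eps)$-good on $A$, then there are a $\Gamma$-space $Y$ and embeddings $J_1,\ldots,J_n\colon X\to Y$ such that
\[J_i\sigma(h)=hJ_i\quad(h\in H_i),\qquad\|J_ia-J_ja\|\leq2\eps\quad(a\in A).\]
\end{lemma}
\begin{proof}
Let $D$ be the set of all vertices $\gamma H_i$ with the metric of $\Delta(\Gamma)$, and let $d$ be its asymptotic dimension. We use the standard partition of unity that witnesses property A (cf.\ \cite{HR}). Given $L$, cover $D$ by non-empty sets $U$ whose diameters are bounded by some $r$, such that every point lies in at most $d+1$ of them and every ball of radius $L$ lies in one of them. Divide the functions $\min(L,\operatorname{dist}(\,\cdot\,,D\setminus U))$ by their sum. This gives a partition of unity $(\chi_U)$ with $\chi_U$ supported in $U$ and
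\begin{equation}\label{e:chi}
\sum_U|\chi_U(\gamma H_i)-\chi_U(\gamma H_j)|\leq 8(d+1)/L\leq\eps
\end{equation}
for all $\gamma,i,j$, provided $L$ is large. Fix such an $L$ and the corresponding $r$.

The natural map $\Delta(\Lambda)\to\Delta(\Gamma)$ is bijective on the neighbours of each vertex, so it is a covering. A path from $H_i$ to $H_j$ in $\Delta(\Gamma)$ thus lifts to a unique path starting at $H_i$. The lift ends at $\nu H_j$ for a unique $\nu\in N$, as $N\cap H_j=1$. Let $R_\eps$ be the set of all $\nu$ that arise in this way, for any $i$ and $j$, from simple paths of length at most $2r+2$. It is finite because $\Delta(\Gamma)$ is fine.

Suppose that $\sigma$ is $(R_\eps,\eps)$-good on $A$. Let $\Omega$ be the set of tuples $\xi=(\xi_1,\ldots,\xi_n)$ of maps $\Gamma\to K$ such that
\[\xi_i(\gamma h)=\xi_i(\gamma)\circ\sigma(h)\quad\text{and}\quad|\xi_i(\gamma)(a)-\xi_j(\gamma)(a)|\leq2\eps\]
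for all $i,j$ and all $\gamma\in\Gamma$, $h\in H_i$, $a\in A$. The group $\Gamma$ acts on $\Omega$ by $(\beta\xi)_i(\gamma)=\xi_i(\beta\inv\gamma)$ and on $\ell_\infty(\Omega)$ by $(\beta y)(\xi)=y(\beta\inv\xi)$. Let $Y$ be the $\Gamma$-space of those $y\in\ell_\infty(\Omega)$ on which each $s\in S$ acts as multiplication by $s$, and put $(J_ix)(\xi)=\xi_i(1)(x)$. The $J_i$ are morphisms into $Y$ and satisfy the two displayed conditions of the lemma. To see that they are isometric it suffices, given $k\leq n$ and $\phi\in K$, to find $\xi\in\Omega$ with $\xi_k(1)=\phi$.

For each $U$ choose a root in $U$, taking $H_k$ if $H_k\in U$. Choose a spanning tree of $\Delta(\Gamma)$ consisting of shortest paths from the root and lift it to $\Delta(\Lambda)$. If the root is $H_k$, we lift it to $H_k$. The vertex of the lifted tree over $\gamma H_i$ is a coset of $H_i$ in $\Lambda$ which contains exactly one preimage $\ell_i^U(\gamma)$ of $\gamma$. We have $\ell^U_i(\gamma h)=\ell_i^U(\gamma)h$ for $h\in H_i$, and $\ell_k^U(1)=1$ if $H_k\in U$.

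If $\gamma H_i\in U$, the path in the tree from $\gamma H_i$ to $\gamma H_j$ is simple of length at most $2r+2$. Translating this path by $\gamma\inv$ and its lift by $\ell_i^U(\gamma)\inv$, we see that $\ell_i^U(\gamma)\inv\ell_j^U(\gamma)\in R_\eps$. Hence
\begin{equation}\label{e:patch}
\|\sigma(\ell_i^U(\gamma))a-\sigma(\ell_j^U(\gamma))a\|\leq\eps\qquad(\gamma H_i\in U,\ a\in A).
\end{equation}
Using the convexity of $K$, put
\[\xi_i(\gamma)=\sum_U\chi_U(\gamma H_i)\ \phi\circ\sigma(\ell^U_i(\gamma)).\]
Then $\xi_k(1)=\phi$ and $\xi_i(\gamma h)=\xi_i(\gamma)\circ\sigma(h)$ for $h\in H_i$. To pass from $\xi_i(\gamma)(a)$ to $\xi_j(\gamma)(a)$, first replace $\ell_i^U$ by $\ell_j^U$ and then $\chi_U(\gamma H_i)$ by $\chi_U(\gamma H_j)$. By \eqref{e:patch} and \eqref{e:chi} each replacement changes the value by at most $\eps$. So $\xi\in\Omega$.
\end{proof}

\begin{lemma}\label{l:step}
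Let $A\subset A'$ be finite subsets of the unit ball of $X$ and let $\sigma$ be $(R_\eps,\eps)$-good on $A$. For every finite $R'\subset N$ and $\eps'>0$ there is $v\in G^n$ with $v_1=1$ such that
\begin{enumerate}
\item $\|v_ia-a\|\leq3\eps$ for all $a\in A$ and all $i$;
\item $\sigma_v$ is $(R',\eps')$-good on $v_1A'\cup\ldots\cup v_nA'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $Y$ and the $J_i$ from Lemma~\ref{l:glue}. Write each $\nu\in R'$ as a word $h_p\cdots h_1$ in $H_1\cup\ldots\cup H_n$, with the same length $p$ for all $\nu$. To $\nu$, $i\leq n$ and $a\in A'$ we associate the sequence
\[y_0=J_ia,\qquad y_l=h_ly_{l-1}\quad(1\leq l\leq p)\]
in the unit ball of $Y$. As $Y$ is a $\Gamma$-space, $y_p=y_0$. Let $E\subset Y$ be a finite-dimensional space containing all $J_iA'$ and all these sequences. Let $C_j$ be the set of all pairs $(h_l,y_{l-1})$ which occur and have $h_l\in H_j$.

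Let $\eta>0$. By Lemma~\ref{l:max} the group $\sigma(H_j)\cong H_j$ moves almost maximally. So there are $\eta$-embeddings $T_j\colon E\to X$ with
\[\|T_jJ_ja-a\|\leq\eta\quad(a\in A'),\qquad\|T_j(hy)-\sigma(h)T_jy\|\leq\eta\quad((h,y)\in C_j).\]
Put $T=T_1$ and $v_1=1$, and use \eqref{e:hom} to find $v_j\in G$ with $\|v_jT_j-T\|\leq5\eta$. Then
\begin{align}
\|v_ja-TJ_ja\|&\leq6\eta&&(a\in A'),\label{e:a}\\
\|\sigma_v(h)Ty-T(hy)\|&\leq11\eta&&((h,y)\in C_j).\label{e:b}
\end{align}
For $a\in A$, inequality \eqref{e:a} gives
\[\|v_ia-a\|\leq12\eta+\|J_ia-J_1a\|\leq12\eta+2\eps.\]
Applying \eqref{e:b} along the sequence associated to $\nu,i,a$, we get $\|\sigma_v(\nu)Ty_0-Ty_p\|\leq11p\eta$. Since $y_p=y_0=J_ia$, it follows from \eqref{e:a} that
\[\|\sigma_v(\nu)v_ia-v_ia\|\leq(11p+12)\eta.\]
Both conclusions hold when $\eta$ is small enough.
\end{proof}

We can now carry out the back-and-forth construction. It takes the form of an approximate intertwining, as in \cite{EK,KS}.

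\begin{proof}[Proof of Proposition~\ref{p:ext}]
Let $\sigma$ be the system which agrees with $\rho_i$ on $H_i$. Let $x_0,x_1,\ldots$ be dense in the unit ball of $X$, put $\eps_m=2^{-m}$, and write $N$ as an increasing union of finite sets $R^m\supset R_{\eps_m}$. We construct tuples $k^m\in G^n$ such that $\sigma_{k^m}$ is $(R^m,\eps_m)$-good on
\[A_m=\{x_l,\ k^m_ix_l\colon l<m,\ i\leq n\}.\]
Since $A_0$ is empty, we may start with $k^0=(1,\ldots,1)$. Given $k^m$, apply Lemma~\ref{l:step} to $\sigma_{k^m}$, $A_m$ and $\eps_m$, with
\[A'=\{x_l,\ k_i^mx_l\colon l\leq m,\ i\leq n\},\qquad R'=R^{m+1},\qquad\eps'=\eps_{m+1},\]
and put $k_i^{m+1}=v_ik_i^m$. As $v_1=1$, we have $A_{m+1}\subset\bigcup_iv_iA'$, so the induction continues.

For $l<m$ the first conclusion of Lemma~\ref{l:step} gives
\[\|k_i^{m+1}x_l-k_i^mx_l\|\leq3\eps_m,\qquad\|(k_i^{m+1})\inv x_l-(k_i^m)\inv x_l\|=\|x_l-v_ix_l\|\leq3\eps_m.\]
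So $k_i^m$ and $(k_i^m)\inv$ converge pointwise on $X$, necessarily to some $k_i\in G$ and its inverse. Then $\sigma_{k^m}(\nu)$ converges pointwise to $\sigma_k(\nu)$ for each $\nu\in N$, and therefore $\sigma_k(\nu)$ fixes all $x_l$. Thus $\sigma_k$ factors through $\Gamma$. Its restriction to $H_i$ is $k_i\rho_ik_i\inv$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. Other choices of $\Gamma$ give more.

\begin{corollary}\label{c:two}
\begin{enumerate}
\item Let $g\in G$ have order at least $4$ modulo $S$, or at least $3$ in the Poulsen case, infinite order being allowed. Then every $f\in G\setminus S$ is a product of two conjugates of $g$.
\item Let $H$ be a finite group. Any two homomorphisms $H\to G$ which are injective modulo $S$ are conjugate.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1, Lemma~\ref{l:polygon} applies to $g,g,f\inv$ unless we are in the Poulsen case and the orders are $3,3,2$. In that case use the alternating group of degree $4$, which is generated by three elements of these orders with product $1$. For 2, apply Proposition~\ref{p:ext} to $\Gamma=H_1=H_2=S\times H$.
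\end{proof}

Finally we show that the number three in Theorem~\ref{t:main} cannot be lowered.

\begin{proposition}\label{p:sharp}
There are $f,g\in G\setminus S$ such that $f$ is not a product of two conjugates of $g$.
\end{proposition}
\begin{proof}
Let $H$ be $\Z$ or $\Z/2\Z$, acting on $Z_0=C(B)$ through homeomorphisms of a compact metrisable space $B$ with more than one point. We extend this to an action on $X$. Given $Z_k$ and $\phi_k\in K(Z_k)$, let
\[Z_{k+1}=\{(z,a)\in Z_k\oplus_\infty\ell_\infty(H)\colon\ (a(h)-\phi_k(h\inv z))_{h\in H}\in c_0(H)\},\]
with $H$ acting on $\ell_\infty(H)$ by translation. The map $z\mapsto(z,(\phi_k(h\inv z))_h)$ is an equivariant embedding of $Z_k$ into $Z_{k+1}$, with invariant complement $c_0(H)$. We have $Z_{k+1}^*=Z_k^*\oplus_1\ell_1(H)$, and evaluation of $a$ at the neutral element is an extreme point of $K(Z_{k+1})$ extending $\phi_k$.

Choose the $\phi_k$ so that for every $l$ their restrictions to $Z_l$, for $k\geq l$, are dense in $K(Z_l)$. Let $Z_\infty$ be the completion of $\bigcup Z_k$. All $Z_k^*$ are $L_1$-spaces, hence so is $Z_\infty^*$ (see \cite{La}). By the Krein--Milman theorem, extreme points of $K(Z_{k+1})$ extend to extreme points of $K(Z_\infty)$, so the latter are dense. By (F1) we may identify $Z_\infty$ with $X$.

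Starting from the transposition of two points, we obtain an involution $g\in G\setminus S$. A product of two involutions is conjugate to its inverse, so it remains to find $f\in G$ which is not conjugate to $f\inv$.

Define $u\in\ell_\infty(\Z)$ by $u(m)=0$ and $u(-m)=\sin\log(1+m)$ for $m\geq0$. Let $Z_0=C(B)$ be the closed unital algebra generated by $u$ and $c_0(\Z)$, and let $(fz)(m)=z(m+1)$. Since $fu-u\in c_0(\Z)$, the shift $f$ is an automorphism of $Z_0$ and fixes $B\setminus\Z$ pointwise. Moreover every $z\in Z_0$ has a limit at $+\infty$. So $(f^mz)_{m\geq0}$ converges pointwise on $B$ and is therefore weakly Cauchy. Extend $f$ to $X$ as above. The orbits in the complements $c_0(\Z)$ are weakly null, so by induction and density $(f^mx)_{m\geq0}$ is weakly Cauchy for every $x\in X$. This property is invariant under conjugation. It fails for $f\inv$, because $(f^{-m}u)(0)=\sin\log(1+m)$ does not converge.
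\end{proof}

\end{document}
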